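\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newcommand{\CP}{\mathcal P}
\newcommand{\DP}{\mathcal{DP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{known}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The surfaces whose diagonal pants graphs have convex strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every stratum of the diagonal pants graph of a surface is convex if and only if the surface is a punctured sphere or a torus with at most three punctures. On every other surface, the stratum of a nonseparating curve fails to be convex by a multiplicative factor. As a consequence of the proof, all strata of the ordinary pants graph of the thrice-punctured torus are totally geodesic.
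\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures and $\chi(S)<0$. We consider two graphs on the set of pants decompositions of $S$. In the {\em pants graph} $\CP(S)$ an edge is one elementary move. In the {\em diagonal pants graph} $\DP(S)$, used by Rafi--Tao \cite{RT} in their study of moduli space, an edge is a collection of elementary moves carried out simultaneously in disjoint subsurfaces. All edges have length 1.

By Brock's theorem \cite{brock}, both graphs are quasi-isometric to Teichm\"uller space with the Weil--Petersson metric. In the completion of that metric, the surfaces noded along a multicurve $C$ form a convex set \cite{wolpert}. Its combinatorial counterparts are the {\em strata} $\CP_C(S)$ and $\DP_C(S)$, spanned by the pants decompositions containing $C$.

Aramayona--Parlier--Shackleton \cite{APS1} conjectured that $\CP_C(S)$ is always totally geodesic. Taylor--Zupan \cite{TZ} proved this when every component of $S\setminus C$ has complexity at most 1; see also \cite{APS1,APS2,estevez}. For the diagonal graph, the strongest results we know of are those of Aramayona--Lecuire--Parlier--Shackleton.

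\begin{known}[{\cite[Theorems 1.1--1.3 and Proposition 5.1]{ALPS}}]
The stratum $\DP_C(S)$ is convex in each of the following cases:
\begin{enumerate}[(a)]
\item $g=0$;
\item $C$ consists of the boundary of an essential subsurface of genus $g$ and a pants decomposition of its complement;
\item $C$ has one curve fewer than a pants decomposition;
\item $S\setminus C$ contains $\lfloor (3g+p-2)/2\rfloor$ disjoint subsurfaces of complexity 1.
\end{enumerate}
\end{known}

Part (a) raises the question of which surfaces have all their strata convex. Our main result is the complete answer.

\begin{theorem}\label{thm:main}
The stratum $\DP_C(S)$ is convex in $\DP(S)$ for every multicurve $C$ if and only if $g=0$, or $g=1$ and $p\le 3$.
\end{theorem}

Both directions are decided by the stratum of a single nonseparating curve. Write $d$ for distance in $\DP(S)$ and $d_C$ for the intrinsic distance in $\DP_C(S)$.

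\begin{theorem}\label{thm:no}
Suppose that $g\ge2$, or that $g=1$ and $p\ge4$, and let $\alpha\subset S$ be a nonseparating curve. There are a constant $K$ and, for every $k\ge1$, vertices $P_k,Q_k\in\DP_\alpha(S)$ with
\[
d(P_k,Q_k)\le ak+K \qquad\text{and}\qquad d_\alpha(P_k,Q_k)\ge (a+1)k .
\]
Here $a=7$ if $(g,p)=(2,0)$, $a=8$ if $(g,p)=(2,1)$, and $a=4$ otherwise.
\end{theorem}

A nonseparating curve on the closed surface of genus 2 has two curves fewer than a pants decomposition. Thus Theorem \ref{thm:no} also shows that part (c) of Theorem A is sharp.

\begin{theorem}\label{thm:yes}
Let $S$ be the thrice-punctured torus and $\alpha\subset S$ a nonseparating curve. Then $\DP_\alpha(S)$ is convex in $\DP(S)$, and $\CP_\alpha(S)$ is totally geodesic in $\CP(S)$.
\end{theorem}

This settles the conjecture of \cite{APS1} for the thrice-punctured torus. The case of the six-times punctured sphere follows from \cite{APS1,APS2,ALPS}.

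\begin{corollary}\label{cor:pants}
Let $S$ be the thrice-punctured torus. Every stratum of $\CP(S)$ is totally geodesic, and any two vertices of $\CP(S)$ are joined by only finitely many geodesics.
\end{corollary}

To prove Theorem \ref{thm:no}, we find lists of curves disjoint from $\alpha$ that can be visited faster by leaving the stratum. Large Dehn twists then force every short path to visit these curves. This use of twisting is related to Lecuire's argument in the appendix of \cite{ALPS}. For Theorem \ref{thm:yes} we project paths to the stratum. As in \cite{APS1,TZ}, the projection is built from arcs and has to look several steps ahead.

\section{Preliminaries}

\subsection{Curves and moves}
Curves are essential, simple and taken up to isotopy, and we represent them by geodesics when necessary. A {\em hole} of a surface is a puncture or a boundary circle. An {\em elementary move} replaces one curve $\gamma$ of a pants decomposition by a curve $\gamma'$, in one of two ways. In a {\em torus move} the two curves fill a one-holed torus and meet once. In a {\em sphere move} they fill a four-holed sphere and meet twice. The subsurface they fill is the {\em support} of the move.

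Two distinct curves in a four-holed sphere that partition its holes in the same way meet at least four times. In particular they are not related by a move.

\subsection{Steps and strata}
A {\em step} is an edge of $\DP(S)$, that is, a nonempty collection of moves whose supports have disjoint interiors. We will often use the following consequence of the definition.

\begin{lemma}\label{lem:step}
Let $X,X'$ be adjacent in $\DP(S)$, and suppose that $\gamma\in X$ intersects $\gamma'\in X'$. Then $\gamma\to\gamma'$ is one of the moves of the step. Hence $i(\gamma,\gamma')\le2$, and the essential boundary curves of the subsurface filled by $\gamma$ and $\gamma'$ belong to both $X$ and $X'$. \qed
\end{lemma}

A stratum is {\em convex} if it contains a geodesic between any two of its vertices. It is {\em totally geodesic} if it contains all such geodesics.

From now on $\alpha$ is a nonseparating curve, $Y$ is the surface obtained by cutting $S$ along $\alpha$, and $\alpha^+,\alpha^-$ are the two boundary circles of $Y$. We identify $\DP_\alpha(S)$ with $\DP(Y)$. All nonseparating curves are equivalent under homeomorphisms, so we may choose $\alpha$ as we please.

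\subsection{Tori with two or three holes}\label{sec:tori}
On a torus with holes, the nonseparating curves of a pants decomposition become parallel when the holes are filled in. They define the {\em slope} of the decomposition. A torus move changes the slope to a Farey neighbour, and a sphere move preserves it.

On a two-holed torus every step is a single move. Call a vertex {\em separating} if it contains a separating curve. Such a vertex is determined by that curve and its slope. A torus move joins two separating vertices with the same separating curve. No sphere move joins two separating vertices.

On a three-holed torus there are two kinds of step. A {\em split step} fixes a curve enclosing all three holes, and makes a move on one or both sides of it. Every other step is a single {\em annular move}. Its support is an annulus with two holes, bounded by nonseparating curves. Each of these two holes is a hole of the torus or a curve enclosing two holes of the torus.

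\section{Shortcuts: proof of Theorem \ref{thm:no}}

\subsection{Itineraries}
An {\em itinerary} is a sequence $A_1,\dots,A_m$ of nonempty multicurves in $Y$ such that every curve of $A_j$ intersects every curve of $A_{j+1}$. A path {\em follows} the itinerary if, for each $j$ and each $\gamma\in A_j$, we can choose a time at which the path {\em visits} $\gamma$ (its vertex contains $\gamma$), with all the times for $A_j$ preceding all those for $A_{j+1}$. The curves of $A_j$ need not be visited simultaneously.

\begin{lemma}\label{lem:twist}
Let $P,Q\in\DP(Y)$ and fix an itinerary. Suppose that some path of length $n$ from $P$ to $Q$ in $\DP(S)$ follows it, and that every path from $P$ to $Q$ in $\DP(Y)$ that follows it has length at least $L$. Then there is $Q'\in\DP(Y)$ with $d(P,Q')\le n$ and $d_\alpha(P,Q')\ge L$.
\end{lemma}

\begin{proof}
We use induction on the number $m$ of terms. For $m=0$ take $Q'=Q$.

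Let $T$ be the product of the Dehn twists $T_\gamma$ for $\gamma\in A_m$, and let $r$ be large. For each $\gamma\in A_m$, apply $T_\gamma^r$ to the part of the given path after its chosen visit to $\gamma$. These twists commute, and $T_\gamma$ fixes every vertex containing $\gamma$. So we obtain a path of length $n$ from $P$ to $T^rQ$ following $A_1,\dots,A_{m-1}$. By induction, it suffices to show that every path $\omega$ from $P$ to $T^rQ$ in $\DP(Y)$ following $A_1,\dots,A_{m-1}$ has length at least $L$.

Suppose that $\omega$ is shorter. Let $X$ be its vertex at the last chosen time for $A_{m-1}$, or let $X=P$ if $m=1$. We claim that $\omega$ visits each $\gamma\in A_m$ at or after $X$. If not, all these vertices have nonempty projection to the annular complex of $\gamma$ \cite[\S2.4]{MM}. Curves in equal or adjacent vertices meet at most twice, so the projections of $X$ and $T^rQ$ are at a distance bounded in terms of $L$. But $X$ contains a curve that crosses $\gamma$ and belongs to the fixed finite set $A_{m-1}\cup P$. The distance from the projection of that curve to the projection of $T^rQ$ tends to infinity with $r$. This proves the claim for large $r$.

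Now apply $T_\gamma^{-r}$ after the visit to $\gamma$, for each $\gamma\in A_m$. The result is a path from $P$ to $Q$ in $\DP(Y)$ of length less than $L$ that follows the whole itinerary, a contradiction.
\end{proof}

\subsection{Euler characteristic at most $-4$}\label{sec:large}
Suppose that $g\ge1$ and $2g+p\ge6$. Then $Y$ contains an essential six-holed sphere $Z$ with holes $\alpha^+,\alpha^-,z_1,\dots,z_4$, where each $z_i$ is a puncture or an essential curve of $Y$. Place $\alpha^\pm$ at the poles and the $z_i$ in cyclic order on the equator. Let $a_i$ be the equatorial arc from $z_i$ to $z_{i+1}$, with indices modulo 4, and choose disjoint meridians $m_i$ from $\alpha^+$ to $\alpha^-$ with $m_i$ crossing $a_i$.

Let $c_i$ be the curve surrounding $z_i\cup a_i\cup z_{i+1}$, and $e_i$ the curve surrounding $\alpha^+\cup m_i\cup\alpha^-$. In $S$ the meridians close up to disjoint curves $\beta_i$. After adding a fixed multicurve outside the interior of $Z$, we have a path of length 2 in $\DP(S)$:
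\begin{equation}\label{eq:large}
\{c_1,\beta_2,c_3,\beta_4\}\to\{\beta_1,\beta_2,\beta_3,\beta_4\}\to\{\beta_1,c_2,\beta_3,c_4\}.
\end{equation}

\begin{lemma}\label{lem:large}
Suppose that a path $(X_t)$ in $\DP(Y)$ visits $c_i$ at time $t_i$, where $t_1,t_3<t_2,t_4$. Then $t_2+t_4-t_1-t_3\ge5$. The same holds with odd and even indices exchanged.
\end{lemma}

\begin{proof}
Suppose first that an odd and an even curve are visited at consecutive times. After relabelling, $t_2=t_1+1$. The curves $c_1,c_2$ fill a four-holed sphere bounded by $z_1,z_2,z_3$ and a curve $\kappa$. By Lemma \ref{lem:step}, $\kappa$ belongs to $X_{t_1}$ and $X_{t_2}$. Since $\kappa$ intersects $c_3$ and $c_4$, we have $t_3\le t_1-1$ and $t_4\ge t_2+1$.

The subsurface filled by $c_3$ and $\kappa$ has $e_4$ in its boundary, so $t_3=t_1-1$ forces $e_4\in X_{t_1}$. Similarly, $t_4=t_2+1$ forces $e_3\in X_{t_2}$. As $i(e_3,e_4)=4$, these cannot both happen. Hence $t_4-t_3\ge4$, and the inequality holds.

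Otherwise, the inequality can fail only if $t_1=t_3=t-1$ and $t_2=t_4=t+1$ for some $t$. By the first case, $X_t$ contains none of the $c_i$. So the step into $X_t$ replaces $c_1$ by a curve $\mu$, by a move whose support $W$ is disjoint from $c_3$. If $\mu$ met $c_2$ or $c_4$, the next step would replace $\mu$ by that curve, again with support $W$. This is impossible, because $c_2$ and $c_4$ both meet $c_3$.

Thus $\mu$ is disjoint from $c_2,c_3,c_4$, which fill the subsurface bounded by $z_1,\dots,z_4$ and $e_1$. The rest of $Z$ is the pair of pants bounded by $e_1,\alpha^+,\alpha^-$. Since $\mu$ lies in $Y$ and meets $c_1$, it follows that $\mu=e_1$. But $i(c_1,e_1)=4$, a contradiction.
\end{proof}

\subsection{The closed surface of genus two}\label{sec:closed}
Regard the sphere as the boundary of a triangular prism, with triangles $x12$ and $y43$ and with lateral edges $xy$, $14$, $23$. Let $S$ be the double cover branched over the six vertices. An arc joining two vertices lifts to a nonseparating curve, which we denote by the same symbol. The arcs $13$ and $24$ are the diagonals of the face $1234$. The circle separating the two triangles lifts to a curve $\sigma$ that cuts $S$ into two one-holed tori. Take $\alpha=xy$.

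The following is a closed path of length 7 in $\DP(S)$:
\begin{equation}\label{eq:closed}
\begin{aligned}
\{12,34,\sigma\}&\to\{x1,y3,\sigma\}\to\{x1,y3,24\}\to\{x1,y3,\sigma\}\\
&\to\{x2,y4,\sigma\}\to\{x2,y4,13\}\to\{x2,y4,\sigma\}\to\{12,34,\sigma\}.
\end{aligned}
\end{equation}
Indeed, each step fixing $\sigma$ consists of two torus moves, one on each side. The other steps are sphere moves, because $13$ and $24$ each meet $\sigma$ twice.

\begin{lemma}\label{lem:closed}
Consider the itinerary that repeats $\{12,34\},\{24\},\{13\}$ a total of $k$ times and then ends with $\{12,34\}$. Every path in $\DP(Y)$ that follows it has length at least $8k$.
\end{lemma}

\begin{proof}
Here $Y$ is a two-holed torus, and filling in its holes gives the double cover branched over $1,2,3,4$. In suitable coordinates $12$ and $34$ have slope $0$, while $24$ and $13$ have slopes $-1$ and $1$. The Farey distance from $-1$ to $1$ is 2, so the path contains at least $(1+2+1)k=4k$ torus moves.

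Each of the unions $12\cup34$ and $24\cup13$ separates $\alpha^+$ from $\alpha^-$ in $Y$. So no separating curve of $Y$ is disjoint from both curves of either pair. Along a subpath of separating vertices, the separating curve is constant. Hence there is a vertex that is not separating between the visits to $12$ and $34$, endpoints included, and likewise between the visits to $24$ and $13$.

This gives $2k+1$ such vertices, in order along the path. Between two consecutive ones the slope changes, so the path passes through a separating vertex. It needs a sphere move to get there and another to come back. Thus there are also at least $4k$ sphere moves.
\end{proof}

\subsection{The once-punctured surface of genus two}\label{sec:punct}
Puncture the surface of \S\ref{sec:closed} at the point $z$ above the vertex $1$, and keep $\alpha=xy$. The curves $\sigma$, $c=y3$, $h=34$ and $\delta=24$ avoid $z$. The loops $\lambda=12$ and $x1$ cross at $z$. Let $\rho$ be the mapping class that pushes $z$ once around $\lambda$. It fixes $\alpha,\sigma,c$ and $h$.

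If a curve $\gamma$ crosses $\lambda$ once, then $\rho^{\pm1}(\gamma)$ are obtained by sliding $\gamma$ across $z$ along the two halves of $\lambda$. These two curves are disjoint from $\gamma$ and meet each other twice. They fill the four-holed sphere obtained from a regular neighbourhood of $\gamma\cup\lambda$ by removing $\gamma$ and $z$.

Let $b_0,b_1$ be the push-offs of $x1$ to the two sides of $z$, ordered so that $b_1=\rho(b_0)$. Put $b_j=\rho^j(b_0)$ and $\delta_j=\rho^j(\delta)$. We then have a path of length 4 in $\DP(S)$:
\begin{equation}\label{eq:punct}
\begin{aligned}
\{b_0,b_1,c,\delta_0\}&\to\{b_0,b_1,c,\sigma\}\to\{b_1,b_2,h,\sigma\}\\
&\to\{b_2,b_3,c,\sigma\}\to\{b_2,b_3,c,\delta_2\}.
\end{aligned}
\end{equation}
Each of the two middle steps makes a sphere move on one side of $\sigma$ and a torus move on the other. The last vertex is the image of the first under $\rho^2$.

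Now $Y$ is a torus with holes $\alpha^+,\alpha^-,z$. Orient the curves that have the slope of $\delta$ consistently. The {\em level} of such a curve is its algebraic intersection number with a fixed arc from $z$ to $\alpha^+$, with the sign and an additive constant chosen so that $\delta_j$ has level $j$. Disjoint curves of this slope cobound an annulus with holes, so their levels differ by at most 1.

The same holds after filling in $\alpha^-$, so the images of $\delta_0$ and $\delta_2$ still intersect. Using an arc from $z$ to $\alpha^-$, we see that they also intersect after filling in $\alpha^+$ instead.

\begin{lemma}\label{lem:punct}
Let $X_0,\dots,X_n$ be a path in $\DP(Y)$ that visits $h$, with $\delta_0\in X_0$ and $\delta_2\in X_n$. Then $n\ge4$. If $n=4$, then $X_0$ and $X_4$ contain a common curve of level 1.
\end{lemma}

\begin{proof}
Since $h$ and $\delta$ have different slopes, at least two steps contain torus moves. Call these {\em torus steps}.

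Fill in either $\alpha^+$ or $\alpha^-$. The path descends to a path in the pants graph of a two-holed torus, whose sphere moves all come from annular moves. We claim that it has at least two sphere moves. If not, then by \S\ref{sec:tori} all its vertices, except possibly one endpoint, contain the same separating curve. The two endpoints have the same slope. So they are equal, or they differ by a sphere move that fixes the nonseparating curve of the separating endpoint. In either case one vertex contains the images of both $\delta_0$ and $\delta_2$, which is impossible. This proves the claim, and hence $n\ge4$.

Suppose that $n=4$. Then there are two torus steps and two annular moves, and each annular move survives both fillings. So neither $\alpha^+$ nor $\alpha^-$ is a hole of its support. The two holes of its support are therefore $z$ and a curve enclosing $\alpha^+$ and $\alpha^-$.

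Assume that the two annular moves are separated by at most one step. A vertex contains at most one curve enclosing exactly $\alpha^+$ and $\alpha^-$, and a torus step cannot replace one such curve by another. So a single such curve $\tau$ is present from the start of the first annular move to the end of the second. Any earlier or later steps are torus steps, and they fix a three-holed disc containing $\tau$. Thus $\tau$ is disjoint from every nonseparating curve on the path, and in particular from $\delta_0$, $h$ and $\delta_2$.

Then $\rho^{-1}(\tau)$ is disjoint from $\delta_{-1}$, $\delta_1$ and $h$. It is not $\delta$, so by the description of the subsurface filled by $\delta_{\pm1}$ it is disjoint from $\lambda$. The pair of pants that it bounds with $\alpha^\pm$ therefore avoids $\lambda\cup h=12\cup34$. This is impossible, because that union separates $\alpha^+$ from $\alpha^-$.

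Hence the annular moves are the first and the last steps. The vertices $X_1,X_2,X_3$ share a curve bounding a one-holed torus. As $X_1$ and $X_3$ have the same slope, they contain the same nonseparating curve $\epsilon$. The annular moves fix $\epsilon$, so it lies in $X_0$ and $X_4$. Its level differs by at most 1 from both 0 and 2, and so equals 1.
\end{proof}

\subsection{Proof of Theorem \ref{thm:no}}
In each case we give a path of length $ak$ in $\DP(S)$ that follows an itinerary which cannot be followed in $\DP(Y)$ in fewer than $(a+1)k$ steps.

If $2g+p\ge6$, run through \eqref{eq:large} and back $k$ times. This path has length $4k$, and follows an itinerary with $2k+1$ terms alternating between $\{c_1,c_3\}$ and $\{c_2,c_4\}$. For a path in $\DP(Y)$ following it, the sum of the two chosen times grows by at least 5 from each term to the next, by Lemma \ref{lem:large}. Such a path has length at least $5k$.

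If $(g,p)=(2,0)$, run through \eqref{eq:closed} $k$ times and apply Lemma \ref{lem:closed}.

If $(g,p)=(2,1)$, concatenate the images of \eqref{eq:punct} under $\rho^{2j}$ for $0\le j<2k$. This path has length $8k$ and follows $\delta_0,h,\delta_2,h,\dots,\delta_{4k}$. Cut a path in $\DP(Y)$ following this itinerary at its chosen visits to the $\delta_{2j}$. By Lemma \ref{lem:punct}, each of the $2k$ pieces between them has length at least 4. Two consecutive pieces cannot both have length 4, since their common vertex would contain curves of levels $2j-1$ and $2j+1$. So the length is at least $9k$.

In all three cases the ends of our path are at a distance from $\DP_\alpha(S)$ that does not depend on $k$; in the last case this is because $\rho$ fixes $\alpha$. Extend the path to $\DP_\alpha(S)$ at both ends, and apply Lemma \ref{lem:twist}. \qed

\section{The thrice-punctured torus: proof of Theorem \ref{thm:yes}}

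In this section $S$ is a torus with punctures $1,2,3$. Thus $Y$ is a five-holed sphere and $\DP(Y)=\CP(Y)$.

\subsection{Projections}
A curve other than $\alpha$ is {\em inner} if it is disjoint from $\alpha$, {\em coherent} if it crosses $\alpha$ and all crossings have the same sign, and {\em wild} otherwise. A {\em wave} is an arc of a curve in $Y$ with both ends on the same boundary circle. A curve has equally many endpoints on $\alpha^+$ and $\alpha^-$, so a wild curve has waves at both. A vertex of $\DP(S)$ is {\em wild} if it contains a wild curve, and {\em tame} otherwise.

A vertex containing $\alpha$ has {\em type 0}. In any other tame vertex, algebraic intersection with $\alpha$ shows that the separating curves are inner and the nonseparating curves are coherent. Its {\em type} is the number of nonseparating curves. We now attach to each vertex $P$ a set $\Pi(P)$ of vertices of $\CP(Y)$.

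\smallskip
\noindent{\it Types 0 and 1.} There are two inner curves, and $\Pi(P)$ is the single vertex they form.

\smallskip
\noindent{\it Type 2.} The coherent curves cut $Y$ into rectangles running from $\alpha^+$ to $\alpha^-$. Call those containing punctures {\em sectors}. If a sector contains only the puncture $i$, let $n_i$ be the curve surrounding $i$, $\alpha^+$ and an arc joining them in the sector. Define $s_i$ in the same way using $\alpha^-$. In type 2, one sector contains the inner curve $c$ and the other contains a single puncture $k$. Let $\Pi(P)$ consist of the two adjacent vertices $\{c,n_k\}$ and $\{c,s_k\}$.

\smallskip
\noindent{\it Type 3.} There are three sectors, one for each puncture. Let $c_k$ be the curve that avoids the sector of $k$ and surrounds the other two punctures. The set $\Pi(P)$ consists of the twelve vertices
\[
\begin{array}{lll}
v_0=\{n_1,s_2\},& v_1=\{n_1,s_3\},& v_2=\{n_2,s_3\},\\
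v_3=\{n_2,s_1\},& v_4=\{n_3,s_1\},& v_5=\{n_3,s_2\},\\[3pt]
u_0=\{n_1,c_1\},& u_1=\{s_3,c_3\},& u_2=\{n_2,c_2\},\\
u_3=\{s_1,c_1\},& u_4=\{n_3,c_3\},& u_5=\{s_2,c_2\}.
\end{array}
\]
With indices modulo 6, $v_r$ is adjacent to $v_{r+1}$, and $u_r$ is adjacent to $v_r$, $v_{r+1}$ and $u_{r+3}$. Let $\Gamma$ be the abstract labelled graph with these edges. Call the three pairs $\{u_r,u_{r+3}\}$ its {\em rungs}, and put
\[
H_r=\{v_{r-1},v_r,v_{r+1},u_{r+1},u_{r+4}\}.
\]
If $v_r=\{n_i,s_j\}$ and $k$ is the third puncture, then $H_r$ consists of the vertices made from the curves $n_i,s_j,n_k,s_k,c_k$.

\smallskip
\noindent{\it Wild vertices.} Choose a wave of $P$ at $\alpha^+$ and a wave of $P$ at $\alpha^-$. Regular neighbourhoods of these two circles with their waves are two disjoint pairs of pants. As $\chi(Y)=-3$, their essential boundary curves form a pants decomposition of $Y$. Let $\Pi(P)$ be the set of all vertices obtained in this way.

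\begin{lemma}\label{lem:diam}
Unless $P$ has type 3, the set $\Pi(P)$ has diameter at most 1.
\end{lemma}

\begin{proof}
Only the wild case needs proof. Each wave cuts off a punctured disc from $Y$, and the discs at $\alpha^+$ are disjoint from those at $\alpha^-$. There are only three punctures. So at one of the two circles, say $\alpha^-$, all the discs contain the same single puncture and all the waves are parallel. They determine a curve common to all vertices of $\Pi(P)$. The waves at $\alpha^+$ lie in the four-holed sphere cut off by this curve. There, disjoint waves at the same boundary circle determine equal or adjacent curves.
\end{proof}

\subsection{Preliminary lemmas}
We first describe the effect of one step.

\begin{lemma}\label{lem:effect}
Let $P,P'$ be adjacent in $\DP(S)$. Then one of the following holds.
\begin{enumerate}[(a)]
\item Both are tame of type at most 2, and every vertex of either projection is within distance 1 of the other projection.
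\item One has type 2, the other has type 3, and the projection of the first is a rung of the projection of the second.
\item Both have type 3, and for some $r$ the vertices labelled by $H_r$ are the same in $\Pi(P)$ and $\Pi(P')$.
\item One is wild and the other is tame. The projection of the wild one is a single vertex and lies in the projection of the tame one. If the tame one has type 3, this vertex is some $v_r$.
\item Both are wild, and $\Pi(P)\cap\Pi(P')\ne\emptyset$.
\end{enumerate}
Moreover, any two tame neighbours of a wild vertex are equal or differ by one elementary move. Finally, if the step is a single move removing $\alpha$, then $\Pi(P)=\Pi(P')$.
\end{lemma}

\begin{proof}
Let $D=P\cap P'$. If $D$ contains a wild curve, its waves give (e). If $\alpha\in D$, then (a) holds. Assume neither.

Suppose that the step is split. Its fixed separating curve is then inner, so $\alpha$ lies in the one-holed torus which that curve bounds. Every other curve in this torus is coherent, and every curve on the other side is inner. Thus both vertices have type at most 1, and (a) holds. A torus move on its own does not change the projection.

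It remains to treat an annular move, with support $W$. We examine all pants decompositions containing $D$, which correspond to the curves in $W$.

\smallskip
\noindent{\bf 1.} {\it The curves of $D$ are inner.} Then $\alpha\subset W$, and $D$ is a pants decomposition of $Y$. Since $W$ is planar, every other curve in $W$ is wild. Its waves lie in the two pairs of pants that make up $W\setminus\alpha$. So all the vertices project to $D$, and only one of them is tame.

\smallskip
Otherwise, the two boundary circles of the annulus $W$ are coherent, and its two holes are punctures or inner curves. Every arc of $\alpha\cap W$ crosses the annulus, all in the same direction, and these arcs cut $W$ into rectangles. A wave of a curve in $W$ must go around a hole, and waves of that curve at $\alpha^+$ and $\alpha^-$ cannot go around the same hole. So a wild curve in $W$ has, up to isotopy, one wave at each circle, going around different holes. The corresponding projection is a single vertex.

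\smallskip
\noindent{\bf 2.} {\it The two holes lie in different rectangles.} Then $W$ contains no inner curve. A coherent curve crosses each rectangle once, and passes the two holes on opposite sides. There are exactly two such curves, and they are related by a move. They give the same sectors, which are already determined by $D$, and hence the same projection. This gives (a) or (c).

The two waves of a wild curve lie in two of these sectors. They determine a vertex of the form $\{n_i,s_j\}$ in type 3, and of the form $\{c,n_k\}$ or $\{c,s_k\}$ in type 2. This gives (d).

A wild curve has two choices for which hole is surrounded from $\alpha^+$. Curves making opposite choices cross at least twice near each hole, so they are not related by a move. This gives (e).

\smallskip
\noindent{\bf 3.} {\it The two holes lie in the same rectangle.} Then the arcs of $\alpha\cap W$ are parallel. Label the curves in $W$ by $\mathbb Q\cup\{\infty\}$ in the usual way, so that the inner curve $\gamma_\infty$ surrounding the two holes has label $\infty$. A curve whose label has denominator $q$ crosses each arc $q$ times, with alternating signs. So the curves $\gamma_n$ with integer labels are coherent, and those with other finite labels are wild.

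Draw the curves as straight lines in the flat pillowcase model of $W$, and consider a curve with label in $(n,n+1)$. In the rectangle containing the holes, each of its arcs is parallel to the arc of $\gamma_n$, to the arc of $\gamma_{n+1}$, or to one of two waves. These two waves depend only on $n$, and can be made disjoint from the arcs of both $\gamma_n$ and $\gamma_{n+1}$.

Thus all labels in $(n,n+1)$ give the same projection, and it lies in the projections for $\gamma_n$ and $\gamma_{n+1}$. In type 3 it has the same label $v_r=\{n_i,s_j\}$ in both. A Farey edge starting in $(n,n+1)$ ends in $[n,n+1]$, so we obtain (d) and (e).

Consider the move $\gamma_n\to\gamma_{n+1}$. In type 2 the two projections share a vertex, which gives (a). In type 3 the move preserves $n_i$ and $s_j$, as we have just seen. It also preserves the sector of the third puncture $k$, and hence $n_k,s_k,c_k$. This gives (c).

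Consider finally the move $\gamma_\infty\to\gamma_n$. If both holes of $W$ are punctures, then $\gamma_\infty=c_k$ and (b) holds. If the holes are a curve $c$ and a puncture $k$, then $\{c,\gamma_\infty\}$ is adjacent to both $\{c,n_k\}$ and $\{c,s_k\}$, and (a) holds.

\smallskip
We have seen that a wild vertex with a tame neighbour has exactly one wild curve, and that the step between them is an annular move on that curve. In cases 1, 2 and 3, the tame curves adjacent to a wild curve of $W$ lie in $\{\alpha\}$, in the pair of coherent curves, and in $\{\gamma_n,\gamma_{n+1}\}$, respectively. This proves the statement about tame neighbours. A single move removing $\alpha$ is a torus move or falls under case 1, which proves the last statement.
\end{proof}

A step as in (c) can move a given vertex of $\Gamma$ by more than 1. The next lemma shows that, along a string of such steps, the average cost is nevertheless at most 1.

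\begin{lemma}\label{lem:walk}
Let $x$ be a vertex of $\Gamma$, and let $r_1,\dots,r_m$ be indices, where $m\ge0$. Consider walks in $\Gamma$ that start at $x$ and meet $H_{r_1},\dots,H_{r_m}$ in this order, one vertex being allowed to serve for several consecutive sets.
\begin{enumerate}
\item For every rung, some such walk of length at most $m+2$ ends on that rung.
\item For every $r$, some such walk of length at most $m+3$ ends at $v_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\Gamma$, every $u_r$ is within distance 2 of every $v_s$, and every vertex is within distance 2 of every rung. Two vertices $v_r,v_s$ are within distance 2 unless $s=r+3$, when the distance is 3. This proves the case $m=0$. We use the dihedral symmetry of $\Gamma$ freely.

Let $m=1$ and $r_1=0$. For (2), go first to the rung contained in $H_0$. Statement (1) is clear if $x$ is within distance 1 of $H_0$. Otherwise $x\in\{v_3,u_2,u_3\}$, and $x$ is within distance 2 of both $v_1$ and $v_5$. Every rung is adjacent to one of these two vertices of $H_0$.

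Let $m\ge2$. The set $H_{r_1}\cap H_{r_2}$ is never empty. It contains a rung or two adjacent vertices $v_r,v_{r+1}$, unless $r_2=r_1\pm2$, when it is a single vertex $v_r$. If it is within distance 2 of $x$, we go there and apply induction.

Up to symmetry, the only other possibility is $x=v_0$, $r_1=2$, $r_2=4$. The five walks
\[
v_0v_1v_2v_3,\qquad v_0u_0u_3v_4,\qquad v_0v_1v_0v_5,\qquad v_0v_1v_2u_2,\qquad v_0v_1v_0u_5
\]
have length 3, meet $H_2$, and end at the five vertices of $H_4$. If $m\ge3$, choose one that ends in $H_4\cap H_{r_3}$ and apply induction. If $m=2$, note that every rung is within distance 1 of $H_4$, and every $v_r$ is within distance 2 of $H_4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:yes}}
Let $P_0,\dots,P_n$ be a geodesic in $\DP(S)$ or in $\CP(S)$ whose endpoints contain $\alpha$. By Lemma \ref{lem:effect}, a wild vertex on it cannot lie between two tame ones. So every maximal run of wild vertices contains at least one step.

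For $x\in\CP(Y)$, let $f(x)$ be the distance in $\CP(Y)$ from $\Pi(P_0)$ to $x$. Call a time $t$ {\em marked} if $P_t$ is tame of type at most 2, or is the last vertex of a wild run. The times $0$ and $n$ are marked.

\smallskip
\noindent{\bf Claim.} {\it If $t<t'$ are consecutive marked times and $x\in\Pi(P_t)$, then some $x'\in\Pi(P_{t'})$ satisfies $f(x')\le f(x)+t'-t$.}
\smallskip

The vertex $P_t$ is followed by $q\ge0$ vertices of type 3. These are followed either by the tame vertex $P_{t'}$, or by a wild run $P_w,\dots,P_{t'}$ with $w=t+q+1$.

If $q\ge1$, then $x\in\Pi(P_{t+1})$ by parts (b) and (d) of Lemma \ref{lem:effect}. The $q-1$ steps between vertices of type 3 determine sets $H_{r_1},\dots,H_{r_{q-1}}$ by part (c). A walk in $\Gamma$ meeting these sets in order gives a walk of the same length in $\CP(Y)$. Indeed, we follow it in $\Pi(P_{t+1})$ until it meets $H_{r_1}$, then in $\Pi(P_{t+2})$ until it meets $H_{r_2}$, and so on.

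Suppose that $P_{t'}$ is tame, so that $t'-t=q+1$. If $q=0$, the claim follows from (a) or (d). If $q\ge1$, then $\Pi(P_{t'})$ is a rung of $\Pi(P_{t+q})$, and Lemma \ref{lem:walk}(1) reaches it in at most $q+1$ moves.

Suppose instead that there is a wild run. By (d), $\Pi(P_w)$ is a single vertex $y$. If $q=0$, then $x$ and $y$ both lie in $\Pi(P_t)$, and are within distance 1 by Lemma \ref{lem:diam}. If $q\ge1$, then $y$ is one of the vertices $v_r$ of $\Pi(P_{t+q})$, and Lemma \ref{lem:walk}(2) applies. In both cases
\[
f(y)\le f(x)+q+2 .
\]
By (e), for each of the $t'-w\ge1$ steps of the run we may choose a vertex common to the projections of its two ends. The first choice is $y$. Consecutive choices are within distance 1, by Lemma \ref{lem:diam}. The last choice $x'$ lies in $\Pi(P_{t'})$ and satisfies
\[
f(x')\le f(y)+t'-w-1\le f(x)+t'-t .
\]
This proves the claim.

\smallskip
Applying the claim repeatedly gives $d_\alpha(P_0,P_n)\le n$. Thus $\DP_\alpha(S)$ is convex.

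Now suppose that a geodesic in $\CP(S)$ with endpoints in $\CP_\alpha(S)$ leaves the stratum. After passing to a subpath, we may assume that its first move removes $\alpha$. Then $\Pi(P_1)=\Pi(P_0)$, and $P_1$ is wild or has type 1. At the first marked time $t'>0$, the estimates above therefore improve to $f(x')\le t'-1$. The claim now gives a path in $\CP_\alpha(S)$ from $P_0$ to $P_n$ of length at most $n-1$, a contradiction. \qed

\section{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g\ge2$, or if $g=1$ and $p\ge4$, then $\DP_\alpha(S)$ is not convex, by Theorem \ref{thm:no} with $k>K$.

Conversely, the case $g=0$ is Theorem A(a). If $g=1$ and $p\le2$, every stratum other than a single vertex or the whole graph is covered by Theorem A(c). Let $(g,p)=(1,3)$. By Theorem A(c) again, only the strata of single curves remain. A curve enclosing two punctures is covered by Theorem A(b), a curve enclosing three by Theorem A(d), and a nonseparating curve by Theorem \ref{thm:yes}.
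\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pants}]
An intersection of totally geodesic subgraphs is totally geodesic, so it suffices to consider a single curve. If it is nonseparating, Theorem \ref{thm:yes} applies. If it encloses three punctures, both sides have complexity 1, and the theorem of Taylor--Zupan \cite{TZ} quoted in the introduction applies. If it encloses two punctures, we use \cite[Theorem 1.2(2)]{ALPS}. That result says that $\CP_C(S)$ is totally geodesic when $C$ is as in Theorem A(b) and the subsurface is connected.

Finally, the appendix of \cite{ALPS} shows that the strata of all single curves in $\CP(S)$ are totally geodesic if and only if any two vertices are joined by finitely many geodesics.
\end{proof}

\begin{remark}
Our results determine when the stratum of a nonseparating curve is convex on every surface of positive genus. On the surfaces excluded by Theorem \ref{thm:main}, we do not determine which of the other strata are convex, beyond those in Theorem A. Nor do we claim that the ratios $5/4$, $8/7$ and $9/8$ in Theorem \ref{thm:no} are optimal.
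\end{remark}

\end{document}
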